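# EDP-convergence for linear reaction systems with arbitrary rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke and Stephan proved EDP-convergence with tilting of cosh gradient systems for linear reaction networks with two time scales, detailed balance and a strictly positive limit equilibrium. We remove the assumptions on the scales and on the equilibrium. For an arbitrary sequence of networks with detailed balance, we give a necessary and sufficient condition for Mosco convergence of the dissipation functionals and compute the limit. We also determine exactly when the convergence holds with tilting. Without detailed balance we prove the corresponding theorem for the large-deviation rate functionals. On an arbitrary Polish space, we show that convergence of the entropic dissipation functionals is equivalent to convergence of the underlying reversible Markov processes.

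## 1. Introduction and results

### 1.1 Setting

Fix $T>0$. Let $X$ be a finite set and $\mathcal P(X)$ the set of probability row vectors. A generator $L$, with rate $L_{ij}$ from $i$ to $j$, defines the reaction system $\dot c=cL$. With $\mathsf C^*(\zeta)=4\cosh(\zeta/2)-4$, put

$$\mathcal R_L^*(c,\xi)=\sum_{i<j}\sqrt{L_{ij}L_{ji}c_ic_j}\;\mathsf C^*(\xi_i-\xi_j),\qquad \mathcal H_L(c,\xi)=\sum_{i,j}c_iL_{ij}(e^{\xi_j-\xi_i}-1),$$

$$\mathcal S_L(c)=2\sum_{i<j}\big(\sqrt{c_iL_{ij}}-\sqrt{c_jL_{ji}}\big)^2=2\langle\sqrt c,\Lambda_L\sqrt c\rangle .$$

Here $\Lambda_L$ is the positive semidefinite matrix with diagonal entries $-L_{ii}$ and off-diagonal entries $-\sqrt{L_{ij}L_{ji}}$. Let $\mathcal R_L$ and $\mathcal L_L$ be the Legendre transforms of $\mathcal R^*_L$ and $\mathcal H_L$ in $\xi$. For absolutely continuous curves in $\mathcal P(X)$ set

$$D_L(c)=\int_0^T\big(\mathcal R_L(c,\dot c)+\mathcal S_L(c)\big)\,dt,\qquad I_L(c)=\int_0^T\mathcal L_L(c,\dot c)\,dt .$$

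Both functionals are $+\infty$ on other curves.

Write $H$ for relative entropy. Suppose $L$ satisfies detailed balance, $w_iL_{ij}=w_jL_{ji}$ with $w>0$, and let $\mathcal E=H(\cdot|w)$. Then $\mathcal S_L(c)=\mathcal R_L^*(c,-\mathrm D\mathcal E(c))$ for $c>0$, so $D_L$ is the dissipation functional of the cosh gradient system in [MS]. For any $L$, the functional $I_L$ is the large-deviation rate for the empirical measure of independent particles.

*Mosco convergence* refers to $\mathrm L^2(0,T;\mathcal P(X))$. It requires the liminf inequality along weakly convergent sequences, together with strongly convergent recovery sequences. *EDP-convergence* requires Γ-convergence of the energies, and Γ-convergence of the dissipation functionals to the dissipation functional of a limit gradient system.

### 1.2 Previous results

Mielke and Stephan [MS, Theorems 5.3 and 5.4] prove Mosco convergence of $D_{L_\varepsilon}$ and EDP-convergence with tilting. They assume $L_\varepsilon=L^S+\varepsilon^{-1}L^F$, detailed balance, and $w^\varepsilon\to w>0$. They leave vanishing equilibria open (Remark 2.2(b)). The closest other results I know are the following.

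- Liero, Mielke, Peletier and Renger [LMPR, §3.3] treat a three-state chain with one vanishing state. Peletier and Schlichting [PS, §7] treat fast networks with two terminals, and show that the limit depends on the tilt. Heinze, Pietschmann and Schlichting [HPS] apply this limit on every edge of a graph.
- Peletier and Renger [PR] prove Γ-convergence of the concentration–flux rate functional without detailed balance. They assume rates of order $1$ or $1/\varepsilon$, equilibrium masses of order $1$ or $\varepsilon$, and no slow edge leaving a vanishing state.
- For many time scales, Bertini, Gabrielli and Landim [BGL] and Landim [La] obtain Γ-expansions of the static occupation-time functional. Under detailed balance this functional is $\frac12\mathcal S_L$.
- Mielke, Peletier and Stephan [MPS] extend the two-scale result to nonlinear mass-action kinetics.
- On infinite state spaces, EDP-limits have been established for individual models, for example in [AMPSV, St, HPS, FM].

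### 1.3 New results

A *reduction* $(U,\hat L,V)$ consists of:

- disjoint nonempty *clusters* $X_a\subset X$, $a\in J$, which need not cover $X$;
- a $J\times X$ matrix $V$ whose row $v_a$ is a probability vector with support $X_a$;
- a stochastic $X\times J$ matrix $U$ with $U_{ia}=1$ for $i\in X_a$;
- a generator $\hat L$ on $J$.

We write $L_n\Rightarrow(U,\hat L,V)$ if $e^{tL_n}\to Ue^{t\hat L}V$ for every $t>0$. For a functional $F$ of states or curves in $\mathcal P(J)$, put $F^V(c)=F(\hat c)$ if $c=\hat cV$, and $F^V(c)=\infty$ otherwise.

**Theorem 1 (arbitrary rates).** Let $L_n$ be any generators on $X$ satisfying detailed balance with respect to positive $w^n\in\mathcal P(X)$.

(a) Every subsequence has a further subsequence that converges to a reduction.

(b) If $L_n\Rightarrow(U,\hat L,V)$, then $D_{L_n}$ Mosco-converges to $D_{\hat L}^V$. Every sequence with $\sup_nD_{L_n}(c^n)<\infty$ is strongly precompact in $\mathrm L^2$.

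(c) The following are equivalent:

1. $D_{L_n}$ Mosco-converges;
2. $\mathcal S_{L_n}$ Γ-converges on $\mathcal P(X)$;
3. the matrices $(1+\Lambda_{L_n})^{-1}$ converge.

No energy bound is imposed, and the limit can be finite on curves of infinite limit energy. For example, take two states with $L_{12}=1$ and $L_{21}=1/n$. The limit is $2Tc_1$ on constant curves and $\infty$ otherwise.

We next describe the limit gradient system. Suppose $w^n\to w$, and let $X^+=\operatorname{supp}w$. The energies $H(\cdot|w^n)$ Γ-converge to $\mathcal E_0=H(\cdot|w)$, whose domain is $\mathcal P(X^+)$. Let $k^n_{ij}=w^n_i(L_n)_{ij}$. For $g\in\mathbb R^{X^+}$ define

$$\mathcal B_n(g)=\min_{f|_{X^+}=g}\ \sum_{i<j,\ \{i,j\}\not\subset X^+}k^n_{ij}(f_i-f_j)^2=\sum_{i<j\text{ in }X^+}b^n_{ij}(g_i-g_j)^2. \tag{1}$$

The coefficients $b_{ij}^n$ are the conductances through the vanishing states. They are nonnegative by the star–mesh rule: minimising over $f_x$ deletes $x$ and adds the conductance $k_{ix}k_{xj}/\sum_{y\neq x}k_{xy}$ between $i$ and $j$.

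Assume that $k^n_{ij}\to k_{ij}$ and $b^n_{ij}\to b_{ij}$ in $[0,\infty]$ for $i\ne j$ in $X^+$. These assumptions, and $w^n\to w$, always hold along a subsequence. Let $\sim$ be the equivalence relation on $X^+$ generated by the pairs with $k_{ij}+b_{ij}=\infty$. Let $\Xi$ be the space of functions constant on its classes, and let $\chi_\Xi$ be $0$ on $\Xi$ and $\infty$ elsewhere. With $\infty\cdot0=0$, put

$$\mathcal R^*_{\rm eff}(c,\xi)=\sum_{i<j,\ i\not\sim j}\frac{k_{ij}+b_{ij}}{\sqrt{w_iw_j}}\sqrt{c_ic_j}\;\mathsf C^*(\xi_i-\xi_j)+\chi_\Xi(\xi),$$

$$\mathcal F(g)=\sum_{i<j}(k_{ij}+b_{ij})(g_i-g_j)^2,\qquad \mathcal S_{\rm eff}(c)=2\mathcal F\big(\sqrt{c/w}\big).$$

All indices here range over $X^+$. For $c>0$ on $X^+$ we have $\mathcal S_{\rm eff}(c)=\mathcal R^*_{\rm eff}(c,-\mathrm D\mathcal E_0(c))$.

Tilting by $\eta\in\mathbb R^X$ subtracts $\langle c,\eta\rangle$ from the energy and keeps $\mathcal R_{L_n}$. It replaces the rates by $(L^\eta_n)_{ij}=(L_n)_{ij}e^{(\eta_j-\eta_i)/2}$. Convergence *with tilting* means that a single dissipation potential on $\mathcal P(X^+)$ gives the EDP-limit for every $\eta$.

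**Theorem 2 (effective structure and tilting).** Under these assumptions:

(a) At every curve with values in $\mathcal P(X^+)$, the functionals $D_{L_n}$ Mosco-converge to
$$D_{\rm eff}(c)=\int_0^T\big(\mathcal R_{\rm eff}(c,\dot c)+\mathcal S_{\rm eff}(c)\big)\,dt,$$
with value $\infty$ if $c$ is not absolutely continuous. Thus the systems EDP-converge to $(\mathcal P(X^+),\mathcal E_0,\mathcal R_{\rm eff})$.

(b) They EDP-converge with tilting if and only if $b_{ij}=0$ whenever $i\not\sim j$.

If $w>0$, then $b=0$, and we recover the main theorem of [MS] for any number of scales. If $L_\varepsilon$ is irreducible, satisfies detailed balance and is rational in $\varepsilon$, then $w^\varepsilon,k^\varepsilon,b^\varepsilon$ are rational. Their limits therefore exist, and no subsequence is needed in Theorem 2. This settles the case left open in [MS].

**Theorem 3 (no detailed balance).** Every sequence of generators on $X$ has a subsequence that converges to a reduction. If $L_n\Rightarrow(U,\hat L,V)$, then $I_{L_n}$ Mosco-converges to $I^V_{\hat L}$, and sequences with bounded $I_{L_n}$ are strongly precompact. If also $m^n\to m$ in $\mathcal P(X)$, then $H(c_0|m^n)+I_{L_n}(c)$ Mosco-converges to $F^V$, where
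$$F(\hat c)=H(\hat c_0|mU)+I_{\hat L}(\hat c).$$

Now let $X$ be a Polish space, with narrow convergence on $\mathcal P(X)$. A *transition function* is a semigroup $P=(P_t)_{t>0}$ of Borel Markov kernels. No continuity at $t=0$ is assumed. A *curve* is any map $\mu:[0,T]\to\mathcal P(X)$, and $\check\mu_t=\mu_{T-t}$ is its reversal. Define

$$C_h(\alpha,\beta)=\inf\{H(\gamma\,|\,\alpha\otimes P_h):\gamma\text{ has marginals }\alpha,\beta\},$$

$$\mathcal I_P(\mu)=\sup_{0=t_0<\dots<t_p=T}\sum_{k=1}^pC_{t_k-t_{k-1}}(\mu_{t_{k-1}},\mu_{t_k}),\qquad \mathfrak D_P(\mu)=\mathcal I_P(\mu)+\mathcal I_P(\check\mu). \tag{2}$$

For a finite chain with detailed balance, $\mathfrak D_P=D_L$ (Lemma 8). So (2) extends the cosh dissipation functional to all reversible processes.

**Theorem 4 (general state spaces).** Let $\pi_n\to\pi$, and let $P^n,P$ be transition functions reversible for $\pi_n,\pi$. Put $\mathcal E_n=H(\cdot|\pi_n)$ and $\mathcal E=H(\cdot|\pi)$. Write $\mu^n\to_E\mu$ if $\mu^n_t\to\mu_t$ for every $t$ and $\sup_{n,t}\mathcal E_n(\mu^n_t)<\infty$. The following are equivalent.

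(A) $\pi_n\otimes P^n_t\to\pi\otimes P_t$ for every $t>0$.

(B) $\mu^n\to_E\mu$ implies $\liminf\mathfrak D_{P^n}(\mu^n)\ge\mathfrak D_P(\mu)$.

(C) Statement (B) holds, and every $\mu$ with $\sup_t\mathcal E(\mu_t)+\mathfrak D_P(\mu)<\infty$ has a sequence $\mu^n\to_E\mu$ with $\mathfrak D_{P^n}(\mu^n)\to\mathfrak D_P(\mu)$.

If these hold, every sequence of curves with bounded energy and dissipation has a subsequence that converges at every time.

The energies always Γ-converge when $\pi_n\to\pi$ [Ma]. Theorem 4 allows the number of species to grow with $n$. Whenever the limit process is a finite chain, the limit functional is of cosh type, whatever the approximating processes are.

**Scope.** I prove the $\mathcal R+\mathcal R^*$ representation of $\mathfrak D_P$ only for finite chains. For other processes this is a question about one fixed $P$; see [DG, Kr, MPR]. Theorem 3 concerns concentrations, and does not include the flux limits of [PR]. Nonlinear kinetics are not treated.

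**Method and credit.** The proofs lift curves to measures on path space, where no analysis of individual time scales is needed. The discretised and path-space descriptions of the rate functional go back to Dawson and Gärtner [DG]. Its relation to gradient structures is due to Mielke, Peletier and Renger [MPR]. Lemma 6 adapts the Γ-convergence of relative entropies [Ma]. The approximation in §3 follows the idea of strong convergence in varying Hilbert spaces [KS]. Fathi [Fa] proves a related equivalence between Γ-convergence and large deviations for diffusions.

We repeatedly use the subsequence principle: Γ- or Mosco convergence to a given limit holds if every subsequence has a further subsequence along which it holds.

## 2. Entropy on path space

In this section $X$ is Polish, $\alpha(f)=\int f\,d\alpha$, and $\|\cdot\|$ on measures is the total variation norm. We use the standard properties of $H$: its variational formula, joint lower semicontinuity, compact sublevel sets, monotonicity under measurable maps, and Pinsker's inequality.

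When $C_h(\alpha,\beta)$ is finite, the infimum defining it is attained. The function $C_h(\alpha,\cdot)$ is convex and has compact sublevel sets. By disintegration, its conjugate at $f\in C_b(X)$ is
$$\sup_{(\gamma_x)}\int\big[\gamma_x(f)-H(\gamma_x|P_h(x,\cdot))\big]\alpha(dx)=\alpha(\log P_he^f).$$
The Fenchel–Moreau theorem therefore gives
$$C_h(\alpha,\beta)=\sup_{f\in C_b(X)}\{\beta(f)-\alpha(\log P_he^f)\}. \tag{3}$$
Projecting to the second coordinate gives
$$C_h(\alpha,\beta)\ge H(\beta|\alpha P_h)\ge\tfrac12\|\beta-\alpha P_h\|^2. \tag{4}$$

Let $\Omega=X^{[0,T]}$, with the product σ-field and coordinates $\omega_t$. Let $\mathbb P_m$ be the Markov law with transition function $P$ and initial law $m$. For a probability $Q$ on $\Omega$, let $Q_t$ be the law of $\omega_t$.

**Lemma 5.** For every curve $\mu$ and every $m\in\mathcal P(X)$,
$$H(\mu_0|m)+\mathcal I_P(\mu)=\inf\{H(Q|\mathbb P_m):Q_t=\mu_t\text{ for all }t\}.$$
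The infimum is attained if it is finite.

*Proof.* Take a partition with steps $h_k=t_k-t_{k-1}$, and functions $g,f_k\in C_b(X)$. The bounded function
$$\Phi=g(\omega_0)-\log m(e^g)+\sum_k\big[f_k(\omega_{t_k})-\log P_{h_k}e^{f_k}(\omega_{t_{k-1}})\big]$$
satisfies $\mathbb P_m(e^\Phi)=1$. Hence $Q(\Phi)\le H(Q|\mathbb P_m)$. Optimising and using (3) proves "$\le$".

Conversely, suppose the left side equals $M<\infty$. For a partition $\tau$, let $\mathcal K_\tau$ be the set of probability densities $G\in\mathrm L^1(\mathbb P_m)$ such that $\mathbb P_m(G\log G)\le M$ and $(G\mathbb P_m)_t=\mu_t$ for $t\in\tau$. This set is convex, closed and uniformly integrable, hence weakly compact.

It is also nonempty. Let $g_k$ be the density of an optimal coupling for $C_{h_k}(\mu_{t_{k-1}},\mu_{t_k})$ with respect to $\mu_{t_{k-1}}\otimes P_{h_k}$, and put
$$G=\frac{d\mu_0}{dm}(\omega_0)\prod_kg_k(\omega_{t_{k-1}},\omega_{t_k}).$$
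Under $G\mathbb P_m$, the consecutive pairs $(\omega_{t_{k-1}},\omega_{t_k})$ have these couplings as their laws. The entropy of $G\mathbb P_m$ is therefore $H(\mu_0|m)+\sum_kC_{h_k}(\mu_{t_{k-1}},\mu_{t_k})\le M$.

The sets $\mathcal K_\tau$ decrease under refinement, so they have a common element. ∎

If $P$ is reversible for $\pi$, then $\mathbb P_\pi$ is invariant under time reversal. Lemma 5 then gives $\mathcal E(\mu_0)+\mathcal I_P(\mu)=\mathcal E(\mu_T)+\mathcal I_P(\check\mu)$. For finite endpoint energies it follows that
$$\mathfrak D_P(\mu)=2\mathcal I_P(\mu)+\mathcal E(\mu_0)-\mathcal E(\mu_T). \tag{5}$$

**Lemma 6.** Suppose probabilities $\mathbb M_n$ on $\Omega$ converge to $\mathbb M$ in finite-dimensional distributions, and $H(Q|\mathbb M)<\infty$. Then there are $Q^n\ll\mathbb M_n$ of finite entropy such that $Q^n_t\to Q_t$ for every $t$ and $H(Q^n|\mathbb M_n)\to H(Q|\mathbb M)$.

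*Proof.* Let $G=dQ/d\mathbb M$. There are continuous functions $F_k$ of finitely many coordinates, each bounded above and away from zero, such that
$$\mathbb M(F_k)=1,\qquad \mathbb M(|F_k-G|)\to0,\qquad \mathbb M(F_k\log F_k)\to H(Q|\mathbb M).$$
To obtain them, truncate $G$ to $[1/k,k]$, approximate in $\mathrm L^1$ by continuous cylinder functions with values in that interval, and normalise.

Put $Q^{n,k}=F_k\mathbb M_n/\mathbb M_n(F_k)$. For fixed $k$ and $l$, as $n\to\infty$,
$$H(Q^{n,k}|\mathbb M_n)\to\mathbb M(F_k\log F_k),\qquad \|Q^{n,k}-Q^{n,l}\|\to\mathbb M(|F_k-F_l|).$$
Choose $k(n)\to\infty$ so slowly that, for large $n$, both errors are at most $1/k(n)$ for $k=k(n)$ and all $l\le k(n)$. Set $Q^n=Q^{n,k(n)}$. Then the entropies converge.

For every $t$ and $l$ we have $Q^{n,l}_t\to(F_l\mathbb M)_t$. Hence, for $\varphi\in C_b(X)$,
$$\limsup_n|Q^n_t(\varphi)-Q_t(\varphi)|\le2\|\varphi\|_\infty\,\mathbb M(|G-F_l|).$$
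Let $l\to\infty$. ∎

Below, $C^n_h$ denotes the cost associated with $P^n$.

**Lemma 7.** Suppose $\sup_n\mathcal I_{P^n}(\mu^n)<\infty$, and $(\mu_t^n)_n$ is tight for every $t$. Suppose also that whenever $s<t$ and $(\mu^n_s,\mu^n_t)\to(\alpha,\beta)$ along a subsequence, we have along that subsequence
$$C_{t-s}(\alpha,\beta)\le\liminf C^n_{t-s}(\mu^n_s,\mu^n_t). \tag{6}$$
Then a subsequence converges at every time. Along any such subsequence, the limit $\mu$ satisfies $\mathcal I_P(\mu)\le\liminf\mathcal I_{P^n}(\mu^n)$.

*Proof.* Let $A_n(t)$ be the supremum in (2) for $\mu^n$, taken over partitions of $[0,t]$. These functions are nondecreasing and uniformly bounded, and
$$C^n_{t-s}(\mu^n_s,\mu^n_t)\le A_n(t)-A_n(s).$$
By Helly's theorem and tightness, we may assume that $A_n\to A$ pointwise and that $\mu^n_s\to\mu_s$ for rational $s$.

Let $t>0$ be a continuity point of $A$, and let $\beta$ be a cluster point of $(\mu^n_t)_n$. By (4) and (6),
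$$\|\beta-\mu_sP_{t-s}\|^2\le2\big(A(t)-A(s)\big)\qquad\text{for rational }s<t.$$
Letting $s\uparrow t$ shows that $\beta$ is unique, so $\mu^n_t$ converges. A diagonal extraction handles the countably many remaining times. The inequality follows by applying (6) to each partition. ∎

## 3. Proof of Theorem 4

**Consequences of (A).** For $f,\varphi\in C_b(X)$, reversibility gives
$$\|P^n_tf-\varphi\|^2_{\mathrm L^2(\pi_n)}=\pi_n(fP^n_{2t}f)-2\pi_n(\varphi P^n_tf)+\pi_n(\varphi^2)\longrightarrow\|P_tf-\varphi\|^2_{\mathrm L^2(\pi)}.$$
So for each $\delta>0$ there is $\varphi\in C_b(X)$, with $\inf f\le\varphi\le\sup f$, such that
$$\pi(|P_tf-\varphi|)<\delta,\qquad \pi_n(|P^n_tf-\varphi|)<\delta\quad\text{for large }n. \tag{7}$$

It follows that $\mathbb P^n_{\pi_n}\to\mathbb P_\pi$ in finite-dimensional distributions. Indeed, these distributions are tight, so it suffices to test them with products $f_0(\omega_{t_0})\cdots f_p(\omega_{t_p})$ of bounded continuous functions. Integrate out the last coordinate, and replace $P^n_{t_p-t_{p-1}}f_p$ by $\varphi$ using (7). The error is $O(\delta)$ by stationarity, and induction on $p$ applies.

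**(A) implies (B) and compactness.** Suppose $H(\alpha_n|\pi_n)\le M$. Splitting according to whether $d\alpha_n/d\pi_n$ exceeds $K>1$ gives
$$\alpha_n(|g|)\le K\pi_n(|g|)+\|g\|_\infty\frac{M+1}{\log K}. \tag{8}$$
In particular, $(\alpha_n)$ is tight. If $\alpha_n\to\alpha$, then (8) also holds for $\alpha$ and $\pi$.

Choose $\varphi$ in (7) for the function $e^f$ and the time $h$. Apply (8) to $g=\log P^n_he^f-\log\varphi$ and to its counterpart for $P$. Letting $n\to\infty$, then $\delta\to0$, then $K\to\infty$, we obtain
$$\alpha_n(\log P^n_he^f)\to\alpha(\log P_he^f).$$
By (3), condition (6) holds for all sequences of bounded energy. Lemma 7, applied to $\mu^n$ and to $\check\mu^n$, gives compactness and (B).

**(A) implies (C).** Let $\mu$ have bounded energy and finite dissipation. Lemma 5 and (5) give a measure $Q$ with marginals $\mu_t$ and
$$2H(Q|\mathbb P_\pi)=\mathfrak D_P(\mu)+\mathcal E(\mu_0)+\mathcal E(\mu_T).$$
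Take $Q^n$ from Lemma 6 and put $\mu^n_t=Q^n_t$. Since $\mathcal E_n(\mu^n_t)\le H(Q^n|\mathbb P^n_{\pi_n})$, we have $\mu^n\to_E\mu$. By Lemma 5 and (5) again,
$$\mathfrak D_{P^n}(\mu^n)\le2H(Q^n|\mathbb P^n_{\pi_n})-\mathcal E_n(\mu^n_0)-\mathcal E_n(\mu^n_T).$$
Lower semicontinuity of $H$ gives $\limsup\mathfrak D_{P^n}(\mu^n)\le\mathfrak D_P(\mu)$. This proves (C). Trivially, (C) implies (B).

**(B) implies (A).** Take $\rho\in C_b(X)$ with $\inf\rho>0$. Put $\mu^n_0=\rho\pi_n/\pi_n(\rho)$ and $\mu^n_t=\mu^n_0P^n_t$. The densities $P^n_t\rho/\pi_n(\rho)$ are uniformly bounded.

On $\mathrm L^2(\pi_n)$, the operators $P_t^n$ are nonnegative self-adjoint contractions that decrease in $t$. Hence $P^n_t=(P^n_1)^t$, first for rational $t$ and then, by monotonicity, for all $t>0$. The spectral theorem gives $\|P^n_t-P^n_s\|\le(t-s)/s$ for $0<s<t$. By tightness and this equicontinuity, every subsequence has a further subsequence with $\mu^n\to_E\mu$ for some curve $\mu$.

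Since $\mathcal I_{P^n}(\mu^n)=0$, formula (5) gives
$$\mathfrak D_{P^n}(\mu^n)+\mathcal E_n(\mu^n_T)=\mathcal E_n(\mu^n_0)\to\mathcal E(\mu_0).$$
By (B) and (5), $\mathcal I_P(\mu)=0$. By (4), $\mu_t=\mu_0P_t$.

Thus $\pi_n(\rho P^n_t\varphi)\to\pi(\rho P_t\varphi)$ for $t\le T$ and $\varphi\in C_b(X)$. By linearity this holds for all $\rho\in C_b(X)$, which proves (A) for $t\le T$. The first part of the proof now applies to time grids of any total length with steps at most $T/2$. This gives (A) for every $t$. ∎

## 4. Finite state spaces

From now on $X$ is finite.

**Lemma 8.** Let $P_t=e^{tL}$.

(a) For absolutely continuous $c$, we have $C_{t-s}(c_s,c_t)\le\int_s^t\mathcal L_L(c,\dot c)$.

(b) Let $S\subset[0,T]$ be dense and let $c:S\to\mathcal P(X)$. Suppose that $\sum_kC_{t_k-t_{k-1}}(c_{t_{k-1}},c_{t_k})\le M<\infty$ for all $t_0<\dots<t_p$ in $S$. Then $c$ extends to an absolutely continuous curve with $I_L(c)\le M$. Together with (a), this gives $\mathcal I_P=I_L$.

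(c) If $L$ satisfies detailed balance for $w>0$, then for absolutely continuous $c$,
$$D_L(c)=2I_L(c)+H(c_0|w)-H(c_T|w)=I_L(c)+I_L(\check c). \tag{9}$$

*Proof.* (a) Put $\xi_u=\log(e^{(t-u)L}e^f)$ for $u\in[s,t]$. Then
$$\frac d{du}\langle c_u,\xi_u\rangle=\langle\dot c_u,\xi_u\rangle-\mathcal H_L(c_u,\xi_u)\le\mathcal L_L(c_u,\dot c_u).$$
Integrate and use (3).

(b) Let $\mathcal L^r(c,y)=\max_{|f|_\infty\le r}\{\langle y,f\rangle-\mathcal H_L(c,f)\}$. This function is continuous and nonnegative, it increases to $\mathcal L_L$ as $r\to\infty$, and $\mathcal L^r(c,y)\ge r|y|_1-K_r$. Uniformly for $|f|_\infty\le r$ and $h\le T$,
$$\log P_he^f=f+he^{-f}Le^f+O_r(h^2).$$
By (3),
$$C_h(\alpha,\beta)\ge h\,\mathcal L^r\big(\alpha,(\beta-\alpha)/h\big)-K'_rh^2. \tag{10}$$
For nonoverlapping intervals $[s_k,t_k]$ with endpoints in $S$, it follows that
$$r\sum_k|c_{t_k}-c_{s_k}|_1\le M+K''_r\sum_k(t_k-s_k).$$
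Since $r$ is arbitrary, $c$ has an absolutely continuous extension.

By (10) and continuity, for $h=T/p$ we have
$$\sum_{k<p}h\,\mathcal L^r\Big(c_{kh},\frac{c_{(k+1)h}-c_{kh}}h\Big)\le M+K'_rTh.$$
Let $h\to0$ using Fatou's lemma, and then let $r\to\infty$.

(c) For $c>0$, substitute $2\xi=\zeta+\log(c/w)$. Detailed balance gives $2\mathcal H_L(c,\xi)=\mathcal R^*_L(c,\zeta)-\mathcal S_L(c)$. Hence
$$2\mathcal L_L(c,y)=\mathcal R_L(c,y)+\mathcal S_L(c)+\langle y,\log(c/w)\rangle.$$
This proves the first equality for positive curves.

For general $c$, put $c^\delta=(1-\delta)c+\delta w$. Both $\mathcal L_L$ and $\mathcal R_L+\mathcal S_L$ are nonnegative, jointly convex and lower semicontinuous, and both vanish at $(w,0)$. Convexity and Fatou's lemma give $I_L(c^\delta)\to I_L(c)$ and $D_L(c^\delta)\to D_L(c)$. The second equality follows from the first and $D_L(\check c)=D_L(c)$. ∎

**Lemma 9.** Let $P_t=Ue^{t\hat L}V$ for a reduction. Then $\mathcal I_P(\hat cV)=I_{\hat L}(\hat c)$. If $\mathcal I_P(c)<\infty$, then $c_t=\hat c_tV$ outside a countable set, where $\hat c$ is absolutely continuous and $I_{\hat L}(\hat c)\le\mathcal I_P(c)$.

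*Proof.* Since $VU=1$, the family $P$ is a transition function. The measure $(\hat\alpha V)\otimes P_h$ gives mass $\hat\alpha_a(e^{h\hat L})_{ab}v_a(i)v_b(j)$ to $(i,j)\in X_a\times X_b$, and no mass elsewhere. Projecting a coupling to $J\times J$ does not increase its entropy. Lifting a coupling $\hat\gamma$ to $\hat\gamma_{ab}v_a(i)v_b(j)$ preserves its entropy. So $C_h(\hat\alpha V,\hat\beta V)$ equals the cost of $(\hat\alpha,\hat\beta)$ for $e^{h\hat L}$. The first claim follows from Lemma 8.

For the second claim, let $A(t)$ be the supremum in (2) for $c$ on $[0,t]$. By (4),
$$\|c_t-c_sP_{t-s}\|^2\le2\big(A(t)-A(s)\big).$$
The vector $c_sP_{t-s}$ lies in the closed set $\mathcal P(J)V$. Hence $c_t$ lies in this set at every continuity point $t>0$ of $A$. Apply Lemma 8(b) to $\hat L$ on the set of these points. ∎

The next lemma proves Theorem 1(a) and the first assertion of Theorem 3. The form of the limit is classical in singular perturbation theory [CWSC], and the polygon argument is due to Dmitriev and Dynkin [DD].

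**Lemma 10.** Every sequence of generators on $X$ has a subsequence that converges to a reduction.

*Proof.* Let $N=|X|$. All constants below depend only on $N$.

*Step 1: the spectrum.* There is $\theta\in(0,\pi/4)$ such that every nonzero eigenvalue of every generator satisfies $|\arg\lambda|\ge\pi/2+2\theta$. To see this, let $Lf=\lambda f$ with $\max_i|f_i|=1$. Since $e^{tL}$ is stochastic, multiplication by $e^{t\lambda}$ maps the convex hull of the points $f_i\in\mathbb C$ into itself for all $t\ge0$. In particular $\operatorname{Re}\lambda\le0$. If no such $\theta$ existed, there would be eigenvalues with $\lambda_n/|\lambda_n|\to\pm\mathrm i$. A limit of their eigenvectors would give a nonzero polygon invariant under all rotations, which is impossible.

*Step 2: a uniform derivative bound.* Each entry of $z(z-L)^{-1}$ has the form $p(z)/\prod_k(z-\lambda_k)$ with $\deg p\le N$. For real $x>0$ the matrix $x(x-L)^{-1}$ is stochastic, so $|p(x)|\le\prod_k(x+|\lambda_k|)$. Equivalence of norms on polynomials of degree at most $N$, together with scaling, gives
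$$|p(z)|\le K\max_{0\le x\le|z|}|p(x)|\le K\prod_k(|z|+|\lambda_k|).$$
For $|\arg z|\le\pi/2+\theta$ we have $|z-\lambda_k|\ge\sin(\theta/2)(|z|+|\lambda_k|)$. So $z(z-L)^{-1}$ is uniformly bounded in this sector, and its singularity at $0$ is removable. Integrating over the boundary of the sector gives
$$\|Le^{tL}\|=\Big\|\frac1{2\pi\mathrm i}\int e^{tz}\,z(z-L)^{-1}dz\Big\|\le K'/t.$$

*Step 3: the limit.* By the Arzelà–Ascoli theorem, a subsequence of $e^{tL_n}$ converges on $(0,\infty)$ to a continuous stochastic semigroup $P_t$. Every cluster point $\Pi$ of $P_t$ as $t\downarrow0$ satisfies $\Pi P_t=P_t\Pi=P_t$. Any two cluster points therefore satisfy $\Pi=\Pi\Pi'=\Pi'$. Thus $\Pi=P_{0+}$ exists and is idempotent.

An idempotent stochastic matrix equals its own ergodic projection. Hence $\Pi=UV$, where the $X_a$ are its recurrent classes, the $v_a$ are their stationary laws, and $U$ contains the absorption probabilities. The matrices $VP_tU$ form a stochastic semigroup that tends to the identity as $t\downarrow0$, so they equal $e^{t\hat L}$ for a generator $\hat L$. Finally, $P_t=\Pi P_t\Pi=Ue^{t\hat L}V$. ∎

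## 5. Proof of Theorem 3

Put $P^n_t=e^{tL_n}$ and $P_t=Ue^{t\hat L}V$.

**Compactness and lower bounds.** Condition (6) follows from (3), because $P^n_h\to P_h$ entrywise. By Lemmas 7–9, a sequence with bounded $I_{L_n}$ has a subsequence that converges at every time, hence strongly in $\mathrm L^2$. Its limit satisfies
$$I^V_{\hat L}(c)\le\mathcal I_P(c)\le\liminf I_{L_n}(c^n).$$
This proves compactness and the weak liminf inequality.

Now include the initial term. For a coupling $\gamma$ of $c^n_0$ and $c^n_s$,
$$H(\gamma|m^n\otimes P^n_s)=H(c^n_0|m^n)+H(\gamma|c^n_0\otimes P^n_s).$$
Projecting to the second coordinate and using Lemma 8(a) gives
$$H(c^n_s|m^nP^n_s)\le H(c^n_0|m^n)+\int_0^s\mathcal L_{L_n}(c^n,\dot c^n).$$
Combine this with the lower bound on $[s,T]$. For all but countably many $s$,
$$\liminf_n\big[H(c^n_0|m^n)+I_{L_n}(c^n)\big]\ge H(\hat c_s|mUe^{s\hat L})+\int_s^T\mathcal L_{\hat L}(\hat c,\dot{\hat c}).$$
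Let $s\downarrow0$ and use the lower semicontinuity of $H$.

**Recovery.** Where the limit is infinite, the constant sequence suffices. So let $c=\hat cV$ with $F(\hat c)<\infty$. Lemmas 5 and 9 give a measure $G\,\mathbb P_{mUV}$ with marginals $c_t$ and entropy $F(\hat c)$.

The laws $\mathbb P_m$ and $\mathbb P_{mUV}$ agree on $\sigma(\omega_t:t>0)$. Let $G'$ be the conditional expectation of $G$ given this σ-field. Then $Q=G'\mathbb P_m$ has marginals $c_t$ for $t>0$, and $H(Q|\mathbb P_m)\le F(\hat c)$.

Apply Lemma 6 with $\mathbb M_n=\mathbb P^n_{m^n}$. The curves $c^n_t=Q^n_t$ converge to $c$ on $(0,T]$. By Lemmas 5 and 8,
$$\limsup_n\big[H(c^n_0|m^n)+I_{L_n}(c^n)\big]\le F(\hat c).$$
The choice $m^n=m=c_0$ gives a recovery sequence for $I_{L_n}$ alone. ∎

## 6. Proof of Theorem 1

### Part (b)

By (9) and Theorem 3, we have compactness and the lower bound $I^V_{\hat L}(c)+I^V_{\hat L}(\check c)$. It remains to identify this sum and to construct recovery sequences. The difficulty is that the two energies in (9) may diverge.

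**Step 1: levels.** Pass to a subsequence along which all ratios $w^n_i/w^n_j$ converge in $[0,\infty]$. Choose *levels* $\ell:X\to\mathbb N$ so that this limit is $0$, finite and positive, or $\infty$, according as $\ell_i<\ell_j$, $\ell_i=\ell_j$, or $\ell_i>\ell_j$. Then
$$u^n_i:=w^n_i\Big/\sum_{j:\,\ell_j=\ell_i}w^n_j\longrightarrow u_i>0.$$
Passing to the limit in $w^n_iP^n_t(i,j)=w^n_jP^n_t(j,i)$ gives
$$P_t(i,j)=0\ \text{ if }\ell_j<\ell_i,\qquad u_iP_t(i,j)=u_jP_t(j,i)\ \text{ if }\ell_i=\ell_j. \tag{11}$$

For $i,j\in X_a$ we have $P_{0+}(i,j)=v_a(j)>0$. Hence $\ell$ has a constant value $\ell_a$ on $X_a$, and $v_a=u/\hat u_a$ there, where $\hat u_a=\sum_{i\in X_a}u_i$. Differentiating (11) at $t=0$ gives
$$\hat L_{ab}=0\ \text{ if }\ell_b<\ell_a,\qquad \hat u_a\hat L_{ab}=\hat u_b\hat L_{ba}\ \text{ if }\ell_a=\ell_b. \tag{12}$$

**Step 2: identification of the limit.** Let $L^\circ$ be the generator obtained from $\hat L$ by deleting the jumps between different levels. Put $q_a=\sum_{b:\,\ell_b>\ell_a}\hat L_{ab}$. By (12), $L^\circ$ satisfies detailed balance for $\hat u$, and
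$$\mathcal R_{\hat L}=\mathcal R_{L^\circ},\qquad \mathcal S_{\hat L}(\hat c)=\mathcal S_{L^\circ}(\hat c)+2\langle\hat c,q\rangle.$$
Call a velocity $y\in\mathbb R^J$ *balanced* if it sums to zero on each level.

If $y$ is not balanced, test with $\xi=M\mathbf 1_{\{\ell\le r\}}$, choosing $r$ so that $\langle y,\xi\rangle\ne0$. For $M>0$ we have $\mathcal R^*_{\hat L}(\hat c,\pm\xi)=0$ and $\mathcal H_{\hat L}(\hat c,\xi)\le0$. Letting $M\to\infty$ gives
$$\mathcal R_{\hat L}(\hat c,y)=\infty=\mathcal L_{\hat L}(\hat c,y)+\mathcal L_{\hat L}(\hat c,-y).$$

Now let $y$ be balanced. We have $\mathcal H_{\hat L}(\hat c,\xi)\ge\mathcal H_{L^\circ}(\hat c,\xi)-\langle\hat c,q\rangle$. Equality holds in the limit if $\xi$ is replaced by $\xi-M\ell$ and $M\to\infty$. This replacement changes neither $\langle y,\xi\rangle$ nor $\mathcal H_{L^\circ}$. Hence
$$\mathcal L_{\hat L}(\hat c,y)=\mathcal L_{L^\circ}(\hat c,y)+\langle\hat c,q\rangle.$$
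Applying (9) to $L^\circ$ gives, for absolutely continuous curves with constant level masses,
$$D_{\hat L}(\hat c)=2I_{\hat L}(\hat c)+H(\hat c_0|\hat u)-H(\hat c_T|\hat u). \tag{13}$$
Here $H(c|u)=\sum_ic_i\log(c_i/u_i)$ also for unnormalised $u$; the normalisation cancels in the difference.

Adding (13) for a curve and for its reversal shows that $D^V_{\hat L}(c)=I^V_{\hat L}(c)+I^V_{\hat L}(\check c)$. On all other curves both sides are infinite. This proves the liminf inequality.

**Step 3: recovery.** Let $c=\hat cV$ with $D_{\hat L}(\hat c)<\infty$, so that the level masses are constant. Put $m=c_0$. Lemmas 5 and 9 give $Q$ with marginals $c_t$ and $H(Q|\mathbb P_m)=I_{\hat L}(\hat c)$.

Let $B=\{\ell(\omega_0)=\ell(\omega_T)\}$. By (11), $\ell(\omega_T)\ge\ell(\omega_0)$ holds $Q$-almost surely. The two variables have the same law under $Q$. Hence $Q(B)=1$, and so $\mathbb P_m(B)>0$.

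Apply Lemma 6 to $\mathbb M_n=\mathbb P^n_m(\cdot|B)$ and $\mathbb M=\mathbb P_m(\cdot|B)$. The resulting measures satisfy $Q^n(B)=1$ and
$$H(Q^n|\mathbb P^n_m)=H(Q^n|\mathbb M_n)-\log\mathbb P^n_m(B)\to H(Q|\mathbb P_m).$$
Thus $c^n_t=Q^n_t\to c_t$ for every $t$, and $\limsup I_{L_n}(c^n)\le I_{\hat L}(\hat c)$.

Because $Q^n(B)=1$, the vectors $c^n_0$ and $c^n_T$ give exactly the same mass to each level. Since $\log(w^n/u^n)$ is constant on levels, the divergent parts of the energies cancel:
$$H(c^n_0|w^n)-H(c^n_T|w^n)=H(c^n_0|u^n)-H(c^n_T|u^n)\to H(\hat c_0|\hat u)-H(\hat c_T|\hat u).$$
By (9) and (13), $\limsup D_{L_n}(c^n)\le D_{\hat L}(\hat c)$. This proves (b).

### Part (c)

Consider a subsequence with $L_n\Rightarrow(U,\hat L,V)$. Along it,
$$\mathcal S_{L_n}\xrightarrow{\ \Gamma\ }\mathcal S^V_{\hat L}. \tag{14}$$
The lower bound is (b) for constant curves. For the upper bound, take a recovery sequence $c^n$ for a constant curve. By convexity, its time averages $\bar c^n$ satisfy $T\mathcal S_{L_n}(\bar c^n)\le D_{L_n}(c^n)$.

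By detailed balance, $e^{-t\Lambda_{L_n}}$ has entries
$$\sqrt{w^n_i/w^n_j}\,P^n_t(i,j)=\sqrt{P^n_t(i,j)P^n_t(j,i)}.$$
It therefore converges to $Z^\top Y_tZ$, where
$$Z_{ai}=\sqrt{v_a(i)},\qquad (Y_t)_{ab}=\sqrt{(e^{t\hat L})_{ab}(e^{t\hat L})_{ba}}.$$
Since $ZZ^\top=1$, the matrices $Y_t$ form a semigroup. Since $Y_t=1-t\Lambda_{\hat L}+o(t)$, we get $Y_t=e^{-t\Lambda_{\hat L}}$. Integrating against $e^{-t}dt$ gives
$$(1+\Lambda_{L_n})^{-1}\to Z^\top(1+\Lambda_{\hat L})^{-1}Z. \tag{15}$$

The pair $(V,\Lambda_{\hat L})$ determines the limits in (b), (14) and (15). Conversely, each limit determines the pair, up to relabelling $J$:

- The functional $D^V_{\hat L}$ determines $\mathcal S^V_{\hat L}$ through constant curves.
- The domain of $\mathcal S^V_{\hat L}$ is the simplex with vertices $v_a$, and its values determine $\Lambda_{\hat L}$.
- The nonnegative vectors in the range of the limit matrix in (15) form a cone whose extreme rays are spanned by the $\sqrt{v_a}$. This determines $Z$, and then $\Lambda_{\hat L}$.

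By (a), each of the three conditions holds if and only if this pair is the same for all subsequential reductions. ∎

## 7. Proof of Theorem 2

**(a)** Pass to a subsequence with $L_n\Rightarrow(U,\hat L,V)$ and with levels as in §6. The set $X^+$ is the top level, and $u=w$ on it. Since $w=wP_t\in\mathcal P(J)V$, the set $X^+$ is a union of clusters $X_a$, $a\in J^+$. On these clusters $v_a=w/\hat w_a$, where $\hat w_a=w(X_a)$. By (12), $\hat L$ has no jumps out of $J^+$, and $\hat k_{ab}=\hat w_a\hat L_{ab}$ is symmetric on $J^+$. For $\hat c\in\mathcal P(J^+)$, therefore,
$$\mathcal S_{\hat L}(\hat c)=2\sum_{a<b\text{ in }J^+}\hat k_{ab}\big(\sqrt{\hat c_a/\hat w_a}-\sqrt{\hat c_b/\hat w_b}\big)^2. \tag{16}$$

We now compute the Γ-limit (14) directly at $c\in\mathcal P(X^+)$. Put $g=\sqrt{c/w}$ on $X^+$, and define $\mathcal F_n$ like $\mathcal F$, with coefficients $k^n+b^n$. For any $c^n\in\mathcal P(X)$,
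$$\mathcal S_{L_n}(c^n)=2\sum_{i<j}k^n_{ij}(f^n_i-f^n_j)^2\ge2\mathcal F_n(f^n|_{X^+}),\qquad f^n=\sqrt{c^n/w^n}.$$
If $c^n\to c$, then $f^n\to g$ on $X^+$, so the lower limit is at least $2\mathcal F(g)$.

Conversely, let $f^n$ minimise (1) for this $g$. By truncation we may assume $\min g\le f^n\le\max g$. Then $s_n=\sum_i(f^n_i)^2w^n_i\to1$, and $c^n=(f^n)^2w^n/s_n\to c$. Moreover,
$$\mathcal S_{L_n}(c^n)=2\mathcal F_n(g)/s_n\to2\mathcal F(g).$$

Hence $\mathcal S^V_{\hat L}=\mathcal S_{\rm eff}$ on $\mathcal P(X^+)$. Comparing domains shows that the clusters in $X^+$ are the classes of $\sim$. Comparing values with (16) gives
$$\hat k_{ab}=\sum_{i\in X_a,\ j\in X_b}(k_{ij}+b_{ij}),\qquad a\neq b.$$

Let $c=\hat cV$ take values in $\mathcal P(X^+)$, and let $\xi\in\Xi$ take the value $\hat\xi_a$ on $X_a$. The last formula gives $\mathcal R^*_{\rm eff}(c,\xi)=\mathcal R^*_{\hat L}(\hat c,\hat\xi)$, and also $\langle\dot c,\xi\rangle=\langle\dot{\hat c},\hat\xi\rangle$. Neither right-hand side depends on $\hat\xi$ outside $J^+$. Thus $D^V_{\hat L}=D_{\rm eff}$ on curves in $\mathcal P(X^+)$. This limit does not depend on the subsequence, so (a) follows from Theorem 1.

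**(b)** The tilted system has equilibrium $w^{n,\eta}=e^\eta w^n/z_n$, where the normalising constants $z_n$ have a positive limit. Its conductances are
$$k^{n,\eta}_{ij}=k^n_{ij}\,e^{(\eta_i+\eta_j)/2}/z_n.$$
The set $X^+$ is unchanged. Pass to any subsequence along which the $b^{n,\eta}_{ij}$ converge, so that (a) applies to the tilted system.

For some constant $K$ we have $K^{-1}k^n_{ij}\le k^{n,\eta}_{ij}\le Kk^n_{ij}$ for all $n$ and all $i\ne j$. By (1),
$$K^{-1}\mathcal B_n\le\mathcal B^\eta_n\le K\mathcal B_n,\qquad K^{-1}\mathcal F\le\mathcal F^\eta\le K\mathcal F.$$
So $\Xi=\{\mathcal F<\infty\}$ and the relation $\sim$ do not depend on $\eta$.

Suppose $b_{ij}=0$ whenever $i\not\sim j$. Then $\mathcal B_n(g)\to0$ for all $g\in\Xi$, and hence $\mathcal B^\eta_n(g)\to0$. Thus $b^\eta_{ij}=0$ whenever $i\not\sim j$. Also
$$k^\eta_{ij}\Big/\sqrt{w^\eta_iw^\eta_j}=k_{ij}\big/\sqrt{w_iw_j}.$$
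So $\mathcal R_{\rm eff}$ depends neither on $\eta$ nor on the subsequence. This is EDP-convergence with tilting.

Suppose instead that $b_{ij}>0$ for some $i\not\sim j$. Let $\eta=0$ on $X^+$ and $\eta=-2$ elsewhere. Then $z_n\to1$, the limits $w$ and $k$ are unchanged, and $\mathcal B^\eta_n\le e^{-1}\mathcal B_n/z_n$. Choose a positive $g\in\Xi$ with $g_i\ne g_j$ and $\sum_xg_x^2w_x=1$. Then
$$\mathcal F^\eta(g)<\mathcal F(g)<\infty.$$
By (a), the tilted and untilted limits differ at the constant curve $c=g^2w$. But the tilted and untilted energies coincide on $\mathcal P(X^+)$. Hence no single dissipation potential represents both limits. ∎
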